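# Sharp conditions for Turing and wave instabilities in reaction-diffusion networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Villar-Sepúlveda and Champneys state that diagonal diffusion can destabilise a stable equilibrium if and only if the Jacobian has an unstable principal submatrix. This is true for up to three components, but is known to fail for four. We determine, for any number of components, all interaction networks on which it holds. Every strongly connected component must have at most three vertices, be a bidirected tree, or be a single directed cycle. Every other network supports wave bifurcations with all subsystems stable. For four components we obtain a necessary and sufficient condition valid on every network: an instability missed by the subsystems already occurs with two immobile species. This leads to an explicit test involving four cubics and six quintics. The reduction is optimal. More generally, for each $n\ge4$, instability can require $n-2$ diffusion rates to lie arbitrarily close to prescribed ratios.

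## 1 Introduction

Turing [15] discovered that a chemical equilibrium which is stable when well mixed can lose stability once the species diffuse at different rates. The growing mode may be stationary (a Turing instability) or oscillatory (a wave instability). A basic question is to decide, from the kinetics alone, whether some choice of diffusion rates produces either one.

The usual answer is to look for an unstable subsystem. For three components this is justified by work of Cross [3], and more detailed three-component conditions are given in [1, 5, 11]. For $n$ components, Satnoianu, Menzinger and Maini [13] proposed that stability of all subsystems excludes instability. Wang and Li [17] conjectured that a sign condition on the principal minors is enough.

Villar-Sepúlveda and Champneys [16] show constructively how an unstable subsystem yields a Turing or wave instability, and distinguish the two by counting sign changes of minors. The theorem closing their Section 4 combines this with [13] to assert that an unstable subsystem is also necessary. Necessity, however, fails for a $4\times4$ matrix found by Satnoianu and van den Driessche [14]; see also [9, Remark 3.7]. This leaves open when the criterion of [16] can be trusted, and what should replace it otherwise.

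In matrix theory, a matrix that remains stable under every diagonal diffusion is called *additively D-stable*. Sufficient conditions are available [4, 12, 17], and tree networks are covered by Berman and Hershkowitz [2]. The general characterisation problem is listed as open in [10]; see also the survey [8]. We know of no earlier explicit characterisation in order four. The order-four results of [6] concern the different, multiplicative, notion of D-stability.

The present paper proves three results.

1. We classify the networks on which the criterion of [16] is exact. They are also precisely the networks on which the Wang–Li condition excludes instability (Theorem 4).
2. We give a necessary and sufficient condition for arbitrary four-component systems (Theorems 2 and 3).
3. We show how finely the diffusion rates may have to be tuned when the criterion fails (Theorem 5).

Consider the system
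$$\mathbf u_t=\mathbf f(\mathbf u)+\mathbb D\,\nabla^2\mathbf u,\qquad \mathbf u\in\mathbb R^n, \tag{1}$$
posed on the whole space, with $\mathbb D$ diagonal and non-negative. Let $A=(a_{ij})$ be the Jacobian of $\mathbf f$ at a homogeneous steady state. A mode of wavenumber $k$ is governed by $A-D$, where $D=k^2\mathbb D=\operatorname{diag}(d_1,\dots,d_n)$. Throughout, $D\ge0$ denotes such a matrix.

Write $\alpha(B)$ for the largest real part of an eigenvalue of $B$. We call $B$ *stable* if $\alpha(B)<0$ and *unstable* if $\alpha(B)>0$. A *subsystem* is a principal submatrix $A_I$, with $\emptyset\ne I\subseteq\{1,\dots,n\}$. Set
$$\gamma(A)=\sup_{D\ge0}\alpha(A-D),\qquad \sigma(A)=\max_{I}\alpha(A_I).$$
Following [13], $A$ is *s-stable* if $\sigma(A)<0$.

A stable $A$ *admits a diffusion-driven instability* if $\gamma(A)>0$. The instability is of Turing or wave type according to whether the growing eigenvalue is real or not. By continuity, a destabilising $D$ can always be taken strictly positive. By a *wave bifurcation* we mean that, along a path of positive diffusion matrices, the spectrum first reaches the imaginary axis at a finite non-zero wavenumber and at non-real eigenvalues.

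Section 2 collects known facts. Section 3 treats four components, and Section 4 treats general networks. Section 5 gives examples, and Section 6 lists what remains open.

## 2 Preliminary results

Nothing in this section is new (see [3, 16, 17]), but we include short proofs. Let $\chi_I$ be the characteristic polynomial of $A_I$, with $\chi_\emptyset=1$. Multilinearity of the determinant gives
$$\det(\lambda-A+D)=\sum_I\chi_I(\lambda)\prod_{j\notin I}d_j. \tag{2}$$

The first lemma is a uniform version of the large-diffusion limits in [16]. For $d\in[0,\infty]^n$, let $F=\{j:d_j<\infty\}$ and put $\bar\alpha(d)=\alpha((A-D)_F)$, with $\bar\alpha=-\infty$ if $F$ is empty.

**Lemma 1.** *The function $\bar\alpha$ is continuous on $[0,\infty]^n$. Hence $\gamma(A)=\max\bar\alpha\ge\sigma(A)$.*

*Proof.* Divide (2) by $\prod_j(1+d_j)$. The coefficients then extend continuously to $[0,\infty]^n$. At each point the resulting polynomial is a positive multiple of the characteristic polynomial of $(A-D)_F$.

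Each root equals $x^*(A-D)_Fx$ for a unit eigenvector $x$, so it satisfies $\operatorname{Re}\lambda\le\|A\|$ and $|\operatorname{Im}\lambda|\le\|A\|$. Along a convergent sequence of points $d$, Hurwitz's theorem shows that the roots of the limit polynomial are limits of roots, and that the remaining roots tend to infinity. The latter must have real parts tending to $-\infty$. ∎

We say that $A$ satisfies the *minor condition* if all the signed minors $\chi_I(0)=(-1)^{|I|}\det A_I$ are non-negative. This holds whenever $\sigma(A)\le0$.

**Lemma 2.** *Let $A$ be stable. If $A$ satisfies the minor condition, then so does $A-D$ for every $D\ge0$, and the characteristic polynomial of $A-D$ has positive coefficients. Moreover, $A$ admits a Turing instability if and only if the minor condition fails.*

*Proof.* The coefficients of $\chi_I$ are sums of signed minors, and those of the characteristic polynomial of a stable matrix are positive. The first assertion thus follows from (2), applied to $A$ and its subsystems. It excludes eigenvalues in $[0,\infty)$.

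If $\chi_I(0)<0$, take $d_j=0$ on $I$ and $d_j=t$ elsewhere. For large $t$, (2) is negative at $\lambda=0$, so it has a positive root. ∎

**Theorem 1** (Cross [3]). *Let $n\le3$. If $A$ is stable and satisfies the minor condition, then $A-D$ is stable for all $D\ge0$. Consequently $\gamma=\sigma$ for all real matrices of order at most three.*

*Proof.* For $n\le2$, positive coefficients imply stability. For $n=3$, write (2) as $\lambda^3+c_1\lambda^2+c_2\lambda+c_3$. We need $c_1c_2-c_3>0$, which holds at $D=0$. Now
$$\partial_{d_j}(c_1c_2-c_3)=c_1\,\partial_{d_j}c_2+(c_2-\partial_{d_j}c_3)\ge0,$$
because $\partial_{d_j}c_2\ge0$ and $\partial_{d_j}c_3$ is one of the three non-negative minors whose sum is $c_2$. For the last statement, apply this to $A-(\sigma(A)+\varepsilon)\mathrm{Id}$, let $\varepsilon\downarrow0$, and use Lemma 1. ∎

## 3 Wave instability for $n=4$

For a matrix $B$ with characteristic polynomial $\lambda^4+c_1\lambda^3+c_2\lambda^2+c_3\lambda+c_4$, put
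$$H(B)=c_1c_2c_3-c_3^2-c_1^2c_4 .$$
We state the two results of this section first.

**Theorem 2.** *Let $A$ be a real $4\times4$ matrix with $\gamma(A)>\sigma(A)$. Then the supremum $\gamma(A)$ is attained, and every maximiser $D$ has at least two zero diagonal entries.*

*In particular, a stable $4\times4$ matrix $A$ admits a diffusion-driven instability if and only if either it has an unstable subsystem, or $H(A-D)<0$ for some $D\ge0$ with at most two non-zero entries.*

The two remaining rates can be eliminated. For real polynomials $p,q$, define the real polynomial $[p,q]$ in the variable $\xi=\omega^2$ by
$$[p,q](\omega^2)=\omega^{-1}\operatorname{Im}\big(p(i\omega)\overline{q(i\omega)}\big).$$
For a pair $j<l$, let $p_0$ be the characteristic polynomial of $A$. Let $p_1,p_2,p_3$ be those of the subsystems obtained by deleting $j$, $l$, and both, respectively. Set
$$U=[p_0,p_3],\qquad V=[p_1,p_2],\qquad \Delta_{jl}=(U+V)^2-4[p_0,p_2]\,[p_1,p_3].$$
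Here $U$ and $V$ have degree at most two, while $[p_0,p_2]$ and $[p_1,p_3]$ are monic of degrees three and two. So $\Delta_{jl}$ is a quintic. Let $E_j$ be the diagonal matrix whose only non-zero entry is a $1$ in position $j$.

**Theorem 3.** *Let $A$ be an s-stable $4\times4$ matrix. Then $A-D$ fails to be stable for some $D\ge0$ if and only if at least one of the following holds.*

*(a) For some $j$, the cubic $t\mapsto H(A-tE_j)$ has a positive root.*

*(b) For some $j<l$, the quintic $\Delta_{jl}$ has a positive root at which both numbers*
$$d_j=-\frac{U+V}{2[p_1,p_3]},\qquad d_l=-\frac{U-V}{2[p_2,p_3]} \tag{3}$$
*are defined and positive.*

**Remark 1.** These results cover every stable $4\times4$ matrix. If $\sigma(A)>0$, there is an instability by Lemma 1. If $\sigma(A)\le0$, there is one exactly when $A-\varepsilon\,\mathrm{Id}$ satisfies (a) or (b) for all small $\varepsilon>0$. It is then of wave type, by Lemma 2.

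The proofs use two elementary lemmas.

**Lemma 3.** *If $c_1,\dots,c_4>0$, then $\operatorname{sign}\alpha(B)=-\operatorname{sign}H(B)$. If moreover $H(B)=0$, the characteristic polynomial is $(\lambda^2+\omega^2)(\lambda^2+a\lambda+c)$ with $\omega,a,c>0$.*

*Proof.* By the Routh–Hurwitz criterion, $B$ is stable exactly when $H>0$. A root $i\omega$ forces $\omega^2=c_3/c_1$, and then $H=0$. Conversely, $H=0$ gives the factorisation with this $\omega$, with $a=c_1$ and with $c=c_1c_4/c_3$. ∎

**Lemma 4.** *Let $\lambda_0$ be a simple non-real eigenvalue of a real matrix $B$. Let $\pi_j$ be the residue at $\lambda_0$ of the $(j,j)$ entry of $(\lambda-B)^{-1}$. Then $\sum_j\pi_j=1$ and $|\pi_1|\le\sum_{j\ge2}|\pi_j|$.*

*Proof.* We have $\pi_j=x_jy_j$, where $x$ and $y^\intercal$ are right and left eigenvectors with $y^\intercal x=1$. Since $\bar x$ is an eigenvector for $\bar\lambda_0\ne\lambda_0$, we also have $\sum_jy_j\bar x_j=0$. The terms of this sum have moduli $|\pi_j|$. ∎

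*Proof of Theorem 2.* By Theorem 1, $\bar\alpha(d)\le\sigma(A)$ whenever some $d_j=\infty$. So, by Lemma 1, the supremum is attained at a finite $D$. Any maximiser has a zero entry, since otherwise we could lower all entries equally. Suppose that a maximiser has exactly one, say $d_1=0$ and $d_2,d_3,d_4>0$.

Subtracting a multiple of the identity from $A$, we may assume $\gamma(A)=0$. Then $A$ is s-stable. Let $B=A-D$. By Lemmas 2 and 3, after rescaling $A$ and $D$, the characteristic polynomial of $B$ is
$$p(\lambda)=(\lambda^2+1)(\lambda^2+a\lambda+c)=\lambda^4+a\lambda^3+(c+1)\lambda^2+a\lambda+c,\qquad a,c>0.$$
Let $q_j=\lambda^3+u_j\lambda^2+v_j\lambda+w_j$ be the characteristic polynomial of $B$ with index $j$ deleted. Put $\kappa=c-1$ and $e_j=v_j-1$.

The coefficients $u_j$ and $v_j$ are partial sums of the non-negative signed minors that add up to $a$ and $c+1$, respectively. Hence
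$$0\le u_j\le a,\qquad e_j\le\kappa+1,\qquad w_j\ge0. \tag{4}$$
The residues at $\lambda_0=i$ are
$$\pi_j=\frac{q_j(i)}{p'(i)}=\frac{e_j+i(u_j-w_j)}{2(\kappa+ia)}. \tag{5}$$

The matrix $B-tE_j$ has characteristic polynomial $p+tq_j$, so
$$\begin{aligned}H(B-tE_j)&=(a+t)(c+1+tu_j)(a+tv_j)-(a+tv_j)^2-(a+t)^2(c+tw_j)\\&=a\big[\kappa e_j+a(u_j-w_j)\big]t+\big[e_j(\kappa-e_j+au_j)+2a(u_j-w_j)\big]t^2+O(t^3).\end{aligned}$$
For $j\ge2$ we have $D+tE_j\ge0$ for small $t$ of either sign. By maximality and Lemma 3, the expression above is then non-negative. Its linear coefficient therefore vanishes and its quadratic coefficient is non-negative:
$$a(u_j-w_j)=-\kappa e_j,\qquad e_j(au_j-\kappa-e_j)\ge0\qquad(j=2,3,4). \tag{6}$$

By (5) and (6), $\pi_j=-ie_j/(2a)$ for $j\ge2$. Thus $\pi_1=1+i(e_2+e_3+e_4)/(2a)$, and Lemma 4 yields
$$|e_2|+|e_3|+|e_4|\ge2a|\pi_1|>|e_2+e_3+e_4|.$$
So there are $j,l\ge2$ with $e_l<0<e_j$. For these two indices, (4) and (6) give
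$$0<au_l-e_l\le\kappa\le au_j-e_j<a^2. \tag{7}$$
On the other hand, $\operatorname{Re}\pi_1=1$. By (5), (4) and $\kappa>0$,
$$2(\kappa^2+a^2)=\kappa e_1+a(u_1-w_1)\le\kappa(\kappa+1)+a^2.$$
This gives $\kappa\ge\kappa^2+a^2$, contradicting (7). The first assertion is proved.

For the second, an unstable subsystem gives $\gamma(A)>0$ by Lemma 1. If there is none, then $\sigma(A)\le0$, and the first assertion applies whenever $\gamma(A)>0$. In that situation Lemmas 2 and 3 identify instability of $A-D$ with $H(A-D)<0$. ∎

The elimination below uses a vanishing-Jacobian argument familiar from the robust stability of multi-affine families [7].

*Proof of Theorem 3.* Fix $j<l$, evaluate the polynomials $p_0,\dots,p_3$ at $i\omega$, and put
$$F=\det(i\omega-A+sE_j+tE_l)=p_0+sp_1+tp_2+stp_3 .$$
For $s,t\ge0$, the derivatives $F_s=p_1+tp_3$ and $F_t=p_2+sp_3$ are non-zero, by Theorem 1. Define
$$\begin{aligned}R(s)&=[p_0+sp_1,F_t]=[p_0,p_2]+(U+V)s+[p_1,p_3]s^2,\\ \tilde R(t)&=[p_0+tp_2,F_s]=[p_0,p_1]+(U-V)t+[p_2,p_3]t^2.\end{aligned}$$
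For $s\ge0$ and $\omega>0$, the solution $t(s)=-(p_0+sp_1)/F_t$ of $F=0$ is real exactly when $R(s)=0$. At a real solution we also have $\tilde R(t)=0$, and
$$R'(s)=[p_1,F_t]-t[F_t,p_3]=[F_s,F_t]=-\tilde R'(t). \tag{8}$$

Condition (a) is sufficient by Lemma 3. Under (b), $s=d_j$ is a double root of $R$. So $t(s)$ is real, and (8) gives $\tilde R'(t(s))=0$. That is, $t(s)=d_l>0$, and $A-d_jE_j-d_lE_l$ has an imaginary eigenvalue.

Conversely, suppose that some $A-D$ is not stable and that (a) fails. Then $\gamma(A)\ge0>\sigma(A)$. By Theorem 2 and continuity along a ray, for some pair $j<l$ the set
$$Z=\{(s,t,\omega)\in[0,\infty)^3:F=0\}$$
is non-empty. It is compact, because $\omega\le\|A\|$ on $Z$ and the continuous function $\bar\alpha$ is negative wherever $s$ or $t$ is infinite. On $Z$ we have $\omega>0$ by Lemma 2, and $s,t>0$ because (a) fails.

Choose a point of $Z$ with $\omega$ maximal. There $[F_s,F_t]=0$, since otherwise the implicit function theorem would continue $(s,t)$ to larger $\omega$. By (8), the quadratics $R$ and $\tilde R$ vanish together with their derivatives at $s$ and $t$, respectively.

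If $[p_1,p_3]=0$ at this $\omega$, then $R\equiv0$. Following the real solution $t(s)$ as $s$ decreases would lead to a point of $Z$ with $st=0$, which is impossible. Hence $[p_1,p_3]\ne0$, and by symmetry $[p_2,p_3]\ne0$. So $s$ and $t$ are double roots, which gives $\Delta_{jl}(\omega^2)=0$ and (3). ∎

## 4 General conditions for Turing and wave bifurcations

The *network* of $A$ is the directed graph on $\{1,\dots,n\}$ with an arc $j\to i$ whenever $i\ne j$ and $a_{ij}\neq0$. It places no restriction on the diagonal. A *bidirected tree* is obtained from a tree by replacing each edge by two opposite arcs.

**Definition.** A network is *elementary* if each of its strongly connected components has at most three vertices, is a bidirected tree, or is a directed cycle with no further arcs.

Our main theorem is the following.

**Theorem 4.** *For a network $\Gamma$, the following are equivalent.*

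*(a) $\Gamma$ is elementary.*

*(b) Every stable matrix with network $\Gamma$ that admits a diffusion-driven instability violates the minor condition, and so admits a Turing instability.*

*(c) $\gamma(A)=\sigma(A)$ for every real matrix $A$ with network $\Gamma$.*

*(d) A stable matrix with network $\Gamma$ admits a diffusion-driven instability if and only if it has an unstable subsystem.*

*If $\Gamma$ is not elementary, then the matrices with network $\Gamma$ contain a non-empty open set of s-stable matrices that undergo a wave bifurcation.*

The sufficiency of (a) assembles known cases: [3] for three vertices, [2] for trees, and the classical gain-margin argument for a feedback loop (compare [4]). The new content is that there are no other cases. We need three lemmas.

For $\ell\ge3$ and $x\in(0,\infty)^\ell$, define $\omega(x)>0$ and $G(x)$ by
$$\sum_{j=1}^\ell\arctan\frac{\omega(x)}{x_j}=\pi,\qquad G(x)=\prod_{j=1}^\ell|i\omega(x)+x_j|.$$
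Both are continuous and increasing in each $x_j$.

**Lemma 5.** *For $g\ge0$, the polynomial $\prod_j(\lambda+x_j)+g$ is stable if and only if $g<G(x)$. For $g=G(x)$, it has simple roots $\pm i\omega(x)$, and its other roots have negative real part.*

*Proof.* The polynomial is stable at $g=0$. At a root $i\omega$ with $\omega\ge0$, the sum $\sum_j\arctan(\omega/x_j)$ is an odd multiple of $\pi$. Hence $\omega\ge\omega(x)$ and $g\ge G(x)$, with equality only if $\omega=\omega(x)$. Continuity in $g$ now locates the roots for $g\le G(x)$. The imaginary roots are simple because $\sum_j(i\omega+x_j)^{-1}$ has positive real part.

If $g\ge G(x)$, then $g=G(x+t\mathbf 1)$ for some $t\ge0$, and $t+i\omega(x+t\mathbf 1)$ is a root. ∎

**Lemma 6.** *If $A$ is stable, satisfies the minor condition and has an elementary network, then $\gamma(A)\le0$.*

*Proof.* Ordering the components makes $A-D$ block triangular, so we may assume the network is strongly connected. By Theorem 1, we may assume $n\ge4$. It suffices to treat $A-\varepsilon\,\mathrm{Id}$ for each $\varepsilon>0$, so we may also assume that all signed minors are positive. Put $b_j=-a_{jj}>0$ and $z_j=\lambda+b_j+d_j$, and let $\operatorname{Re}\lambda\ge0$. We show that (2) is non-zero.

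For a cycle, (2) equals $\prod_jz_j+g$ for a real constant $g$. If $g<0$, then $|\prod_jz_j|\ge\prod_jb_j>|g|$. If $g\ge0$, then $g<G(b)\le G(b+d)$, and Lemma 5 applies.

For a tree, choose a root. For each child $c$ of a vertex $v$, put $w_c=a_{vc}a_{cv}$. Starting from the leaves, and summing over the children of $v$, define
$$m_v=b_v-\sum_{c:\,w_c>0}\frac{w_c}{m_c},\qquad Z_v=z_v-\sum_c\frac{w_c}{Z_c}.$$
Let $T_v$ consist of $v$ and the descendants joined to it through edges with $w_c>0$. Gaussian elimination from the leaves gives $\chi_{T_v}(0)=\prod_{u\in T_v}m_u$. By induction, every $m_v$ is positive.

If $\operatorname{Re}Z_c\ge m_c$, then $0<\operatorname{Re}(1/Z_c)\le1/m_c$. A second induction therefore gives $\operatorname{Re}Z_v\ge m_v$ for all $v$. Finally, elimination shows that (2) equals $\prod_vZ_v\ne0$. ∎

An *ear* of a directed cycle $C$ is a directed path that starts and ends on $C$, possibly at the same vertex, and has $m\ge1$ interior vertices, all outside $C$.

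**Lemma 7.** *A non-elementary network contains a cycle $C$ with an ear such that either (i) $|C|\ge3$, or (ii) $|C|=2$, the ear has distinct ends, and $m\ge2$.*

*Proof.* Work in a non-elementary strongly connected component. It has a cycle of length at least three. Otherwise every arc would lie on a 2-cycle and the underlying graph would be acyclic, giving a bidirected tree. If some such cycle misses a vertex, strong connectivity provides an ear, and (i) holds.

Otherwise there is a cycle through all the vertices, of which there are at least four, and there is a further arc $u\to v$. This arc and the path from $v$ to $u$ along the cycle form a cycle $C$ that misses a vertex. Hence $|C|=2$, and the rest of the long cycle is an ear as in (ii). ∎

*Proof of Theorem 4.* Lemmas 6 and 2 give (a)$\Rightarrow$(b). For (b)$\Rightarrow$(c), apply (b) to the s-stable matrix $A-(\sigma(A)+\varepsilon)\mathrm{Id}$, let $\varepsilon\downarrow0$, and use Lemma 1. The implication (c)$\Rightarrow$(d) is immediate.

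It remains to prove the last assertion, which also gives (d)$\Rightarrow$(a). The idea is to place $C$ at the threshold of oscillation and couple the ear weakly. The ear then shifts the critical eigenvalue by an amount that is not monotone in a diffusion rate.

*Step 1: the perturbation.* Take $C$ and its ear from Lemma 7, and for now discard all other vertices and arcs. Let $\ell=|C|$, and let $E$ be the interior of the ear. Besides $C$ there is exactly one cycle $C'$. It runs through the ear and meets $C$.

In case (i), choose angles $\theta_j\in(0,\pi/2)$, $j\in C$, with sum $\pi$. Put $b_j=\cot\theta_j$ and $g=\prod_C|i+b_j|$. In case (ii), put $b_j=0$ on $C$ and $g=1$. In both cases $\prod_C(\lambda+b_j)+g$ has simple roots $\pm i$, and any other roots have negative real part (by Lemma 5 in case (i)).

Choose $b_j>0$ on $E$. Let $B_\eta$ have diagonal entries $-b_j$ and weight $1$ on each arc, with two exceptions. One arc of $C$ has weight $-g$. One arc of the ear is weighted so that the product along $C'$ is $\eta$. With $z_j=\lambda+b_j+d_j$,
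$$\det(\lambda-B_\eta+D)=\Big(\prod_Cz_j+g\Big)\prod_Ez_j-\eta\prod_{C\setminus C'}z_j. \tag{9}$$
Fix $D$ supported on $E$ and write $x_j=b_j+d_j$. By the implicit function theorem, the eigenvalue near $i$ is
$$i+\frac{\eta\rho}{\prod_E(i+x_j)}+O(\eta^2),\qquad \frac1\rho=\prod_{C\cap C'}(i+b_j)\ \sum_C\frac1{i+b_j}. \tag{10}$$
For small $\eta$, this eigenvalue and its conjugate determine $\alpha(B_\eta-D)$.

*Step 2: the phase.* Fix $e\in E$ and put $r=\rho/\prod_{E\setminus\{e\}}(i+b_j)$. We can arrange that $\operatorname{Re}r\ne0$. If $m\ge2$, it suffices to vary one $b_j$ with $j\in E\setminus\{e\}$, since this changes $\arg r$ strictly monotonically.

If $m=1$, we are in case (i), and
$$\arg r=-\sum_{C\cap C'}\theta_j-\arg\sum_C\sin\theta_j\,\exp(-i\theta_j).$$
At $\theta_j=\pi/\ell$ this equals $-(s-1)\pi/\ell$, where $s=|C\cap C'|$. So $\operatorname{Re}r\neq0$ unless $s=\ell/2+1$, in which case $s<\ell$. In that case, add $\tau$ to one angle in $C\cap C'$ and subtract $\tau$ from one in $C\setminus C'$. The first sum changes by $\tau$ and the second by $O(\tau^2)$. Any small $\tau\ne0$ therefore works.

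*Step 3: the matrix.* Choose $\nu=\pm1$ with $\nu\operatorname{Re}r>0$, and set
$$h(x)=\operatorname{Re}\frac{\nu r}{i+x}=\nu\,\frac{x\operatorname{Re}r+\operatorname{Im}r}{1+x^2}.$$
Then $h'(0)>0$, and $h>0$ for large $x$. So there are $0<b_e<x^*$ and $c$ with
$$\max\{0,h(b_e)\}<c<h(x^*).$$
Indeed, take $b_e$ small, and take $x^*$ small if $h(0)\ge0$ and large otherwise. Put
$$A=B_{\nu\varepsilon}-\varepsilon c\,\mathrm{Id}. \tag{11}$$
By (10), for small $\varepsilon>0$,
$$\alpha(A)=\varepsilon(h(b_e)-c)+O(\varepsilon^2)<0,\qquad \alpha\big(A-(x^*-b_e)E_e\big)=\varepsilon(h(x^*)-c)+O(\varepsilon^2)>0.$$

Now consider a proper subsystem $A_I$.

- If $I\supseteq C$, its only cycle is $C$. Its eigenvalues are the roots of $\prod_C(\lambda+b_j)+g$ and the numbers $-b_j$ for $j\in I\cap E$, all shifted by $-\varepsilon c$. So it is stable.
- If $I\not\supseteq C$ in case (i), then at $\varepsilon=0$ it has no cycles and a negative diagonal. So it is stable for small $\varepsilon$.
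- If $I\not\supseteq C$ in case (ii), then it has no cycles for any $\varepsilon$, since $C'$ contains both vertices of $C$. Its diagonal is negative, so it is stable.

Thus $A$ is s-stable.

*Step 4: the full network.* Restore the other vertices, with diagonal entries $-1$, and give the other arcs small non-zero weights. The conditions $\sigma(A)<0$ and $\alpha(A-D)>0$, for a fixed $D$, are open. This gives the required open set.

For $A$ in this set, choose a positive destabilising matrix $\mathbb D_1$ and let $\mathbb D_t=(1-t)\mathrm{Id}+t\,\mathbb D_1$ for $0\le t\le1$. As $k\to\infty$, $\alpha(A-k^2\mathbb D_t)\to-\infty$ uniformly in $t$. So $\max_k\alpha(A-k^2\mathbb D_t)$ is continuous in $t$. It is negative at $t=0$ and positive at $t=1$. At its first zero the critical wavenumbers are finite and non-zero, and the critical eigenvalues are non-real by Lemma 2. ∎

An unstable subsystem can always be exposed by two diffusion rates, one slow and one fast. Our last theorem shows that the remaining instabilities can be far more selective.

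**Theorem 5.** *Let $n\ge4$, let $D^*=\operatorname{diag}(0,0,\delta_3,\dots,\delta_n)$ with all $\delta_j>0$, and let $\mathcal N$ be an open neighbourhood of $D^*$. There is an s-stable matrix $A$, with $n+1$ non-zero off-diagonal entries, such that $A-D^*$ is unstable and $A-D$ is stable for every $D\ge0$ outside $\mathcal N$.*

*Proof.* Use the matrix (11) in case (ii), with $C=\{1,2\}$, $E=\{3,\dots,n\}$ and $m=n-2$. We choose $\nu$, $c$ and the $b_j$, $j\in E$, afresh. Here $\rho=1/(2i)$. Put
$$\Phi(x)=\nu\operatorname{Im}\prod_E(i+x_j)^{-1},\qquad x\in[0,\infty]^m.$$
Writing $x_j=\tan\varphi_j$ gives $(i+x_j)^{-1}=-i\exp(i\varphi_j)\cos\varphi_j$. So we can choose $\nu=\pm1$ such that
$$\Phi=\cos\Big(\psi-\sum_E\varphi_j\Big)\prod_E\cos\varphi_j,$$
where $\psi=\pi/2$ for even $m$ and $\psi=\pi$ for odd $m$.

Let $\varphi_0$ be the distance from $\psi-\sum_E\varphi_j$ to $2\pi\mathbb Z$. Then $\Phi$ is a product of $m+1$ cosines, and $\varphi_0+\sum_E\varphi_j\ge\psi$. Where $\Phi>0$, all these angles lie in $[0,\pi/2)$, on which $\log\cos$ is decreasing and strictly concave. Hence $\Phi$ has the maximum value $\Phi^*=\cos^{m+1}(\psi/(m+1))$, attained only when every $x_j$ equals $x^*=\tan(\psi/(m+1))$.

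The statement is invariant under a common positive scaling of $A$, $D^*$ and $\mathcal N$. So we may assume $\delta_j<x^*$, and put $b_j=x^*-\delta_j$. Choose $0<c<\Phi^*/2$ so close to $\Phi^*/2$ that
$$\mathcal K=\{d\in[0,\infty]^n:\ d_1=d_2=0,\ \Phi((b_j+d_j)_{j\in E})\ge2c\}$$
is contained in $\mathcal N$.

By (10), $\alpha(A-D^*)=\varepsilon(\Phi^*/2-c)+O(\varepsilon^2)>0$. The proper subsystems are stable, as in Step 3. We may assume $0\notin\mathcal N$, so stability of $A$ itself will follow from the last claim of the theorem.

Suppose that $A-D$ has an eigenvalue $\lambda$ with $\operatorname{Re}\lambda\ge0$ and $\omega=\operatorname{Im}\lambda\ge0$. Put $z_j=\lambda+\varepsilon c+b_j+d_j$ and $y_j=\operatorname{Re}z_j\geq0$. By (9),
$$z_1z_2+1=\nu\varepsilon\prod_Ez_j^{-1}. \tag{12}$$
Since $\operatorname{Re}z_j\ge b_j>0$ on $E$, the right side is $O(\varepsilon)$. This estimate and those below are uniform in $D$. Thus
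$$y_1y_2+1-\omega^2=O(\varepsilon),\qquad \omega(y_1+y_2)=O(\varepsilon).$$
The first relation bounds $\omega$ away from zero. The second then gives $y_1,y_2=O(\varepsilon)$, and so $\lambda=i+O(\varepsilon)$. Taking imaginary parts in (12) now gives
$$2\varepsilon c+d_1+d_2\le y_1+y_2=\varepsilon\,\Phi\big((b_j+d_j)_{j\in E}\big)+O(\varepsilon^2).$$
As $\varepsilon\to0$, such points $d$ can therefore accumulate in $[0,\infty]^n$ only on $\mathcal K$. By compactness, they all lie in $\mathcal N$ once $\varepsilon$ is small. ∎

**Corollary.** *(a) For every $n\ge4$, there is a stable $n\times n$ Jacobian that can be destabilised, but only by diffusion matrices with at least $n-1$ distinct diagonal entries.*

*(b) Let $\mathcal T$ be a closed set of $4\times4$ matrices $D\ge0$. Then $\mathcal T$ contains a destabilising matrix for every s-stable $A$ with $\gamma(A)>0$ if and only if it contains every $D\ge0$ with two zero diagonal entries.*

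*Proof.* For (a), take the $\delta_j$ distinct and $\mathcal N$ small. In (b), sufficiency is Theorem 2. For necessity, Theorem 5 shows that $\mathcal T$ meets every neighbourhood of every $D$ with exactly two zero diagonal entries, and $\mathcal T$ is closed. ∎

## 5 Applications

### 5.1 Chains and feedback loops

A food chain with interactions between neighbouring levels has an elementary network, whatever its length. So does a Goodwin-type feedback loop. For these models the subsystems determine both whether instability is possible and the supremum $\sigma(A)$ of the attainable growth rates. Adding any one further interaction between two species of a loop of length at least four makes the network non-elementary.

The two three-component models in [16] have elementary networks. The coupled Brusselators studied there have a bidirected 4-cycle as their network, which is not elementary. For general kinetics on that network, stability of the subsystems must be supplemented by Theorem 3.

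### 5.2 A wave instability that needs two diffusing species

Consider a four-step loop with one extra inhibition:
$$A=\begin{pmatrix}-1&-99&0&-2500\\1&-1&0&0\\0&1&-2&0\\0&0&1&-2\end{pmatrix}.$$
The characteristic polynomial of $A-D$ is $(\lambda^2+a\lambda+b)(\lambda^2+a'\lambda+b')+2500$, where
$$a=2+d_1+d_2,\quad b=(1+d_1)(1+d_2)+99,\quad a'=4+d_3+d_4,\quad b'=(2+d_3)(2+d_4).$$
Hence
$$H(A-D)=aa'\big[(b-b')^2+(a+a')(ab'+a'b)\big]-2500(a+a')^2.$$
We have $H(A)=3312>0$. Every proper subsystem has its eigenvalues among $-1$, $-2$ and $-1\pm i\sqrt{99}$. So $A$ is s-stable.

The cubics in Theorem 3(a) are
$$H(A-tE_j)=\begin{cases}36t^3+164t^2+21840t+3312,&j=1,2,\\216\,t(t-2)^2+4(131t^2-588t+828),&j=3,4.\end{cases}$$
Both are positive for $t\ge0$, since $588^2<4\cdot131\cdot828$. No single diffusing species can destabilise the equilibrium.

For the pair $(3,4)$, put $N=(100-\xi)^2+4\xi$. Then $[p_1,p_3]=[p_2,p_3]=N$, $U=4N-5000$, $V=0$, and
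$$\Delta_{34}=-4\xi N^2+10^4(100-\xi)N+25\cdot10^6.$$
We find $\Delta_{34}(80)=3\,112\,000$ and $\Delta_{34}(100)=-39\cdot10^6$. On $[80,100]$ we have $0<N\le720$, so $U<0$ and condition (b) holds. Indeed, $H(A-\operatorname{diag}(0,0,2,2))=-3984$, so there is a wave instability.

## 6 Discussion

Unstable subsystems account for all diffusion-driven instabilities exactly on the elementary networks. With four components, the remaining instabilities are found by letting just two species diffuse, and no smaller closed family of matrices $D$ finds them all.

We have not obtained a necessary and sufficient condition for non-elementary strongly connected networks with $n\ge5$. Theorem 5 shows that a search must in general allow $n-2$ finite non-zero rates. One rate can always be taken to be zero. Whether a second can also be taken to be zero when all subsystems are stable, as in Theorem 2, remains open.

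Theorem 4 allows the interactions to have either sign. Fixing the signs gives further cases in which the subsystem criterion is exact, such as cooperative systems, and we have not classified these. Finally, the analysis is linear, and does not determine whether the wave bifurcations found here are supercritical or subcritical.
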